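\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}^n(\varepsilon)}
\newcommand{\s}{\mathrm{s}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dv}{\operatorname{div}}

\title[Solitons of the IMCF without symmetry]{Solitons of the inverse mean curvature flow without symmetry\\ in hyperbolic space and in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

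\begin{document}

\begin{abstract}
We consider solitons of the inverse mean curvature flow in $\Hy^n$ and $\Sp^n$, $n\ge3$, for an arbitrary Killing field $X$ and with no symmetry assumption. In $\Hy^n$ we prove a trichotomy in terms of $\lambda=\inf|X|$. For $\lambda<1$ there is no properly immersed soliton. For $\lambda=1$ every properly embedded soliton is a horosphere. For $\lambda>1$ every continuous cross-section of the flow of $X$ at infinity bounds exactly one properly immersed soliton. This extends to all hypersurfaces the critical speed that dos Reis, Adriano and Furtado found for rotational translators. A complete soliton has bounded mean curvature if and only if it is an entire Killing graph; then $H\le1$, with equality only for horospheres. In $\Sp^n$, complete solitons can be neither rotational nor of bounded mean curvature. Nevertheless, we construct a complete immersed soliton in $\Sp^3$ for every positive multiple of the Hopf field.
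\end{abstract}

\maketitle

\section{Introduction}

Under the inverse mean curvature flow (IMCF), a mean-convex hypersurface expands with normal speed $1/H$. For compact hypersurfaces there is a well developed theory, which includes the weak solutions of Huisken and Ilmanen \cite{HI} and, in hyperbolic space, the work of Gerhardt \cite{Ge}. Much less is known about noncompact solutions in $\Hy^n$. Allen \cite{Al} treated bounded graphs over a horosphere, and Bourni, Espinar and Mishra \cite{BEM} treated hypersurfaces with one or two ideal points.

The simplest noncompact solutions are the solitons, which move by the flow of a Killing field. Euclidean translators were studied by Drugan, Lee and Wheeler \cite{DLW} and by Kim and Pyo \cite{KP1,KP2}. In the hyperbolic plane, Krznari\'c and L\'opez \cite{KL} classified the solitons of the parabolic fields and of the hyperbolic and elliptic fields of unit speed. The only complete curves in their list are horocycles.

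The work closest to ours is that of dos Reis, Adriano and Furtado \cite{RAF}, who analysed the solitons of $\Hy^n$ and $\Sp^n$ generated by a profile curve. For the translation of speed $\lambda$ along a geodesic of $\Hy^n$, they proved that the rotational soliton through the axis becomes singular if $\lambda<1$, is a horosphere if $\lambda=1$, and is an entire bowl if $\lambda>1$ \cite[Theorem~2.7]{RAF}. In the sphere, they showed that rotational solitons through the axis, helicoidal solitons and Hopf-invariant solitons are incomplete. These results come from ordinary differential equations, and they leave open what happens without symmetry.

In this paper we remove the symmetry and allow every Killing field $X$. We prove the following:
\begin{itemize}[nosep]
\item $\Hy^n$ contains a properly immersed soliton if and only if $\lambda=\inf|X|\ge1$, and at $\lambda=1$ the properly embedded ones are horospheres (Theorem~\ref{thm:main}(i),(ii));
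\item for $\lambda>1$ the asymptotic Plateau problem has a unique solution for all continuous data, so the bowl belongs to an infinite-dimensional family (Theorem~\ref{thm:main}(iii));
\item a complete soliton with bounded mean curvature is an entire graph in $\Hy^n$, and it is a horosphere or satisfies $H<1$ (Theorem~\ref{thm:entire});
\item in contrast with the invariant classes of \cite{RAF}, complete solitons exist in $\Sp^3$ (Theorem~\ref{thm:hopf}).
\end{itemize}

We work with the level-set equation on the space-time swept out by the soliton, which is immersed in the ambient space. Comparison with expanding spheres is a standard tool, and our interior bound for $H$ is a variant of the one in \cite{HI}. The bound $H\le1$ is the analogue of the sharp gradient estimate for $p$-harmonic functions; see \cite{MRS}. The existence proof in $\Hy^n$ follows the usual scheme for Killing graphs of prescribed mean curvature, as in \cite{DLR,CHHL}. Here, however, the curvature depends on the normal and is unbounded as the graph becomes steep, so different barriers are needed. The example in $\Sp^3$ is a graph over an infinite branched covering of $\Sp^2$, with an infinitely long thin end at each branch point.

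Section~\ref{sec:main} states the results, and Section~\ref{sec:prelim} collects the estimates used throughout. Section~\ref{sec:crit} deals with $\lambda\le1$ and Section~\ref{sec:plateau} with $\lambda>1$. Thin ends are described in Section~\ref{sec:thin} and used in Section~\ref{sec:three} for the construction in $\Sp^3$.

\section{Main results}\label{sec:main}

\subsection{Setting}
Throughout, $n\ge3$, $m=n-1$, and $\M$ is $\Sp^n$ if $\varepsilon=1$ and $\Hy^n$ if $\varepsilon=-1$. A hypersurface is a smooth immersion $F:\Sigma\to\M$ of a connected $m$-manifold without boundary, with a unit normal $\nu$, considered up to reparametrisation. We keep the normalisation $H=\frac1m\dv_\Sigma\nu$ of \cite{RAF}, for which horospheres have $H=1$. Let $X$ be a Killing field, with flow $\phi_t$.

\begin{definition}
A hypersurface is a \emph{soliton} with respect to $X$ if $H>0$ and
\begin{equation}\label{eq:soliton}
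H\la X,\nu\ra=1 .
\end{equation}
It is \emph{entire} if $(p,t)\mapsto\phi_t(F(p))$ is a bijection from $\Sigma\times\R$ onto $\M$.
\end{definition}

Equation \eqref{eq:soliton} says that $\phi_t\circ F$ solves the IMCF. Entire solitons are properly embedded.

Write $(\cc,\s)=(\cos,\sin)$ if $\varepsilon=1$ and $(\cc,\s)=(\cosh,\sinh)$ if $\varepsilon=-1$. In the standard quadric model we use the coordinates
\[
x=\big(\cc(r)\cc(\theta),\ \cc(r)\s(\theta),\ \s(r)\,\omega\big),\qquad\omega\in\Sp^{n-2},
\]
in which the metric is $dr^2+\cc(r)^2d\theta^2+\s(r)^2g_{\Sp^{n-2}}$. The geodesic $\{r=0\}$ is the \emph{axis}.

\subsection{Results in hyperbolic space}
For a Killing field of $\Hy^n$ we set $\lambda=\inf|X|$. Elliptic and parabolic fields have $\lambda=0$. Every other field is, up to an isometry,
\[
X=\lambda\,\partial_\theta+J,\qquad\lambda>0,
\]
where $J\in\mathfrak{so}(n-1)$ acts on $\omega$. Its ideal fixed points $p_\pm$ correspond to $\theta\to\pm\infty$. The rest of the ideal boundary is the cylinder $\mathcal C=\R\times\Sp^{n-2}$, on which $\phi_t(\theta,\omega)=(\theta+\lambda t,e^{tJ}\omega)$.

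A \emph{cross-section} is a compact set $\Gamma\subset\mathcal C$ that meets every orbit exactly once. Equivalently, $\Gamma=\{G=0\}$, where
\begin{equation}\label{eq:G}
G(\theta,\omega)=\frac\theta\lambda+\varphi\big(e^{-\theta J/\lambda}\omega\big),\qquad\varphi\in C^0(\Sp^{n-2}).
\end{equation}
The \emph{ideal boundary} of a hypersurface is the set of ideal accumulation points of its image.

\begin{theorem}[The critical speed]\label{thm:main}
Let $X$ be any Killing field of $\Hy^n$, and let $\lambda=\inf|X|$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda<1$, there is no properly immersed soliton.
\item If $\lambda=1$, the properly embedded solitons are exactly the horospheres centred at $p_-$. More generally, a properly immersed soliton whose image contains only finitely many points of the axis is one of these horospheres.
\item If $\lambda>1$, every cross-section $\Gamma$ is the ideal boundary of exactly one properly immersed soliton. This soliton is entire and has $0<H<1$.
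\end{enumerate}
\end{theorem}

The bowls of \cite{RAF} correspond to constant $\varphi$. By (iii), a properly immersed soliton with the ideal boundary of a bowl is that bowl. In the next result properness is not assumed.

\begin{theorem}[Bounded mean curvature]\label{thm:entire}
A complete soliton in $\M$ has bounded mean curvature if and only if it is entire. In that case $\varepsilon=-1$, and either $\lambda>1$ and $H<1$ everywhere, or $\lambda=1$ and the soliton is a horosphere.
\end{theorem}

\begin{proposition}\label{prop:thin}
For every Killing field of $\Hy^n$ with $\lambda>1$ there is a properly embedded soliton with unbounded mean curvature.
\end{proposition}

\subsection{Results in the sphere}
\begin{proposition}\label{prop:growth}
A complete soliton in $\Sp^n$ has unbounded mean curvature and at least exponential volume growth. In particular, no rotational soliton is complete, whether or not it meets the axis.
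\end{proposition}

\begin{theorem}[Complete solitons in $\Sp^3$]\label{thm:hopf}
Let $\xi(x)=ix$ be the Hopf field of $\Sp^3\subset\mathbb C^2$. For every $\lambda>0$ there is a complete immersed soliton with respect to $\lambda\xi$.
\end{theorem}

\begin{remark}
We do not decide whether completeness can replace properness in Theorem~\ref{thm:main}(i), whether the condition on the axis in (ii) is needed, or whether $\Sp^n$ contains complete solitons for $n\ge4$.
\end{remark}

\section{Preliminaries and general properties}\label{sec:prelim}

We quote two facts from \cite{RAF}. The first is \cite[Theorem~2.5]{RAF}. For a rotational graph $\theta=\theta(r)$, put $\tan\sigma=-\cc\,\theta'$ with $|\sigma|<\frac\pi2$, and $v=\sin\sigma$. Then
\begin{equation}\label{eq:rot}
mH=v'+\big(\log(\cc\,\s^{n-2})\big)'v,\qquad\la\partial_\theta,\nu\ra=\cc\sqrt{1-v^2}.
\end{equation}
The second is \cite[Theorem~2.7(i)]{RAF}. For $\lambda>1$, the field $\lambda\partial_\theta$ of $\Hy^n$ has a smooth entire soliton $\theta=\theta_0(r)$, the \emph{bowl}, with $\theta_0$ bounded. Since $J$ is tangent to the bowl, it is also a soliton for $\lambda\partial_\theta+J$.

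\subsection{Time functions}
Let $N$ be a connected $m$-manifold, possibly with boundary, and let $\Phi:\Omega=N\times\R\to\M$ be a local diffeomorphism with $\Phi(y,t)=\phi_t(\Phi(y,0))$. We give $\Omega$ the pull-back metric, so that $X=\partial_t$. Functions on $\M$ are regarded as functions on $\Omega$, and $X$-invariant functions as functions on $N$. A \emph{lift} of a ball of $\M$ is a continuous section of $\Phi$ over it.

A \emph{time function} is a smooth function $U$ with $XU=1$, that is, $U=t-w(y)$. Its level sets have normal $\nu=\nabla U/|\nabla U|$, and $\la X,\nu\ra=1/|\nabla U|$. We set
\[
\Q[U]=H\la X,\nu\ra=\frac{\operatorname{tr}_{\nu^\perp}\nabla^2U}{m|\nabla U|^2}.
\]
The level sets are solitons exactly when $\Q[U]=1$, and then $H=|\nabla U|$. Every soliton $F$ arises in this way, with $N=\Sigma$, $\Phi(p,t)=\phi_t(F(p))$ and $U=t$. We call this $\Omega$ its \emph{space-time}.

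A covector $\alpha$ with $\alpha(X)=0$ satisfies $|\alpha|^2-\alpha(\nu)^2\ge|\alpha|^2/(|X||\nabla U|)^2$. So $\Q$ is a quasilinear elliptic operator on $N$, and its coefficients depend on $y$ and $Dw$ only. We use two standard consequences \cite[Theorems~3.5 and~13.6, and Chapter~6]{GT}.
\begin{itemize}[nosep]
\item \emph{Comparison.} If $\Q[V]\ge\Q[U]$ on a domain of $N$, then $V-U$ does not attain its maximum in the interior unless it is constant.
\item \emph{Compactness.} A sequence of solutions of $\Q[U]=1$ with $w$ and $Dw$ locally bounded has a subsequence that converges smoothly on compact subsets of the interior.
\end{itemize}

\begin{lemma}\label{lem:grad}
Let $\Q[U]=f$, where $f>0$ is a smooth function on $N$.
\begin{enumerate}[label=(\roman*)]
\item At an interior maximum of $|\nabla U|$ we have $f^2|\nabla U|^2\le1+|\nabla f||\nabla U|$.
\item Let $f=1$, and suppose that $B_R(o)$ has a lift, with $R<1$ if $\varepsilon=1$. Then, at the lift of $o$,
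\[
|\nabla U|\le1+\frac2{\log\cosh R}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=\la X,\nu\ra=1/|\nabla U|$, so that $H=f/u$. Let $A$ and $\Delta$ be the shape operator and the Laplacian of the level sets. Since $X$ is Killing, the variation formula for $H$ gives
\begin{equation}\label{eq:jacobi}
\Delta u+(|A|^2+m\varepsilon)u=m\,X^\top(H),\qquad X^\top=X-u\nu .
\end{equation}
As $XH=0$, we have $X^\top(H)=-u\,\nu(H)=H\nu(u)-\nu(f)$. Put $L=\Delta-mH\nu$. Using $|A|^2\ge mH^2$, we obtain
\begin{equation}\label{eq:Lu}
Lu\le m(1-H^2)u+m|\nabla f| .
\end{equation}
At a minimum of $u$ we have $Lu\ge0$, which gives (i).

For (ii), by continuity in $R$ we may assume that the closed ball has a lift. Let $\varrho=\operatorname{dist}(o,\cdot)$, $\Lambda=\log\cosh R$ and $\chi=1-\Lambda^{-1}\log\cosh\varrho$. In both space forms, $\log\cosh\varrho$ has gradient of norm at most $1$, and its Hessian has eigenvalues at most $1$. Therefore
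\[
L\chi=\operatorname{tr}_{\nu^\perp}\nabla^2\chi-2mH\nu(\chi)\ge-m(1+2H)/\Lambda .
\]
The function $\chi H=\chi/u$ attains its maximum $Y$ over the lift at an interior point. There $L\chi\le\chi Lu/u$, so \eqref{eq:Lu} gives $\chi(H^2-1)\le(1+2H)/\Lambda$. Multiplying by $\chi\le1$ yields $Y^2\le1+(1+2Y)/\Lambda$, and hence $Y\le1+2/\Lambda$.
\end{proof}

\begin{lemma}\label{lem:dir}
Let $N$ be compact with nonempty smooth boundary. Let $f_\tau>0$ and $G_\tau$, $\tau\in[0,1]$, be smooth families of functions on $N$ and of time functions on $\partial N\times\R$. Suppose that the problem
\[
\Q[U]=f_\tau,\qquad U=G_\tau\ \text{ on }\partial N\times\R,
\]
has a smooth solution for $\tau=0$, and that $|\nabla U|$ is bounded on $\partial N$ uniformly over all $\tau$ and all smooth solutions. Then it has a smooth solution for $\tau=1$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:grad}(i) bounds $|\nabla U|$ on $N$, and so it bounds $w$ in $C^1$. The global H\"older estimate for the gradient \cite[Theorem~13.7]{GT} and the Schauder estimates show that the set of solvable $\tau$ is closed. The linearised operator has no term of order zero, so it is invertible, and the set is also open.
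\end{proof}

\subsection{Complete solitons}
\begin{proof}[Proof of Theorem~\ref{thm:entire}]
Suppose that $\Sigma$ is complete and $H\le H_0$. Let $c(s)=(p(s),t(s))$ be a curve of finite length in the space-time. Since $|\nabla U|\le H_0$, we have $|t'|\le H_0|c'|$. The curve $\Phi\circ c$ is bounded, so $|X|\le C$ along it, and
\[
|dF(p')|\le|c'|+C|t'|\le(1+CH_0)|c'| .
\]
Thus $p(s)$ and $t(s)$ converge, and $\Omega$ is complete. The local isometry $\Phi$ is then a covering map, and hence a diffeomorphism. So $\Sigma$ is entire.

Conversely, let $\Sigma$ be entire. Then $\M\cong\Sigma\times\R$ is not compact, so $\varepsilon=-1$. Every ball has a lift, and Lemma~\ref{lem:grad}(ii) with $R\to\infty$ gives $H\le1$. Hence $|X|\ge1/|\nabla U|\ge1$, that is, $\lambda\ge1$. If $\lambda=1$, then $H=1$ on the axis.

Suppose now that $H=1$ at some point. By \eqref{eq:jacobi}, the function $u\ge1$ satisfies
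\[
\Delta u+mu^{-2}X^\top(u)=(m-|A|^2)u\le m\,\frac{u+1}u\,(u-1)
\]
on $\Sigma$. The strong maximum principle gives $u\equiv1$, and then $|A|^2=m$ and $A=\mathrm{Id}$. So $\Sigma$ is a horosphere and $U$ is a Busemann function. Since $U\circ\phi_t=U+t$, its centre is $p_+$ or $p_-$. Thus $U=\pm\theta+\log\cosh r+\mathrm{const}$, and $XU=1$ forces $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
The mean curvature is unbounded by Theorem~\ref{thm:entire}. As noted in \cite[Lemma~3.1]{RAF}, $\dv_\Sigma X^\top=-mH\la X,\nu\ra=-m$. Let $V(R)$ be the volume of the intrinsic ball of radius $R$ about a fixed point. Testing against a $1$-Lipschitz cut-off function gives
\[
mV(R)\le\max|X|\,\big(V(R+1)-V(R)\big).
\]
So $V$ grows at least exponentially. On a rotation hypersurface the orbits have bounded volume, so $V$ grows at most linearly.
\end{proof}

\section{Nonexistence and rigidity}\label{sec:crit}

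In this section $\varepsilon=-1$, and $\Omega$ is the space-time of a soliton. The first lemma is the comparison with geodesic spheres.

\begin{lemma}\label{lem:sphere}
Let $o\in\Hy^n$, $\varrho=\operatorname{dist}(o,\cdot)$ and $R>0$. Let $Z\ne\emptyset$ be a relatively open subset of $\{\varrho\le R\}\subset\Omega$ such that $Z\cap\{U\ge c\}$ is compact for every $c$. Then
\begin{equation}\label{eq:obstr}
|X(o)|\ge\tanh R .
\end{equation}
Moreover, for $0<R_0<R$,
\begin{equation}\label{eq:growth}
U\le\max_{Z\cap\{\varrho=R_0\}}U+\log\frac{\sinh\varrho}{\sinh R_0}\qquad\text{on }Z\cap\{\varrho\ge R_0\}.
\end{equation}
These hypotheses hold, in particular, when $Z$ is a lift of $\overline B_R(o)$.
\end{lemma}

\begin{proof}
Suppose that the restriction of $U$ to a level set of $\varrho$ has a local maximum at $p$, and that $\partial_\varrho U(p)\ge0$. Then $\nu=\nabla\varrho$ at $p$, and $\nabla^2U\le|\nabla U|\,\nabla^2\varrho$ on $\nu^\perp$. Hence
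\begin{equation}\label{eq:touch}
\partial_\varrho U=|\nabla U|=H\le\coth\varrho\qquad\text{at }p .
\end{equation}

Since $\nabla U\ne0$, the maximum of $U$ on $Z$ is attained at such a point, with $\varrho=R$. There $\la X,\nabla\varrho\ra=1/H\ge\tanh R$. The product of a Killing field with the velocity of a geodesic is constant along the geodesic, so $\la X,\nabla\varrho\ra\le|X(o)|$. This proves \eqref{eq:obstr}.

For $a>1$, the function $U-a\log\sinh\varrho$ attains its maximum on $Z\cap\{\varrho\ge R_0\}$, if this set is not empty. At a maximum point with $\varrho>R_0$ we would have $\partial_\varrho U\ge a\coth\varrho$, contrary to \eqref{eq:touch}. So the maximum is attained where $\varrho=R_0$, and $a\downarrow1$ gives \eqref{eq:growth}.
\end{proof}

An immersed soliton need not bound a region, and $\Phi$ may have infinitely many sheets. The next lemma deals with this difficulty.

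\begin{lemma}\label{lem:dich}
Suppose that $F$ is proper, and let $o\in\Hy^n$. At least one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item $\Phi^{-1}(K)\cap\{U\ge c\}$ is compact for every compact $K\subset\Hy^n$ and every $c\in\R$;
\item for all $R$ and $T$, the ball $\overline B_R(o)$ has a lift contained in $\{U>T\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $F$ is proper, so is the restriction of $\Phi$ to each slab $\{T\le U\le T'\}$. If (A) fails, $U$ is therefore unbounded above on $\Phi^{-1}(K)$ for some compact $K$. Fix $T$. For $p\in\Phi^{-1}(K)$ with $U(p)>T$, let $R(p)\in(0,\infty]$ be the largest radius such that the open ball $B=B_{R(p)}(\Phi(p))$ has a lift $\iota$ through $p$ contained in $\{U>T\}$. It suffices to show that $R(p)$ is not bounded, since (B) then follows. Assume that $R(p)\le R_1$ for all such $p$.

\emph{Step 1: the lift reaches $\{U=T\}$.} Fix $p$. By \eqref{eq:growth}, applied to the closed balls concentric with $B$ and contained in it, $U$ is bounded above on $\iota(B)$. So $\iota(B)$ lies in a slab and has compact closure. As $\iota$ is $1$-Lipschitz, it extends continuously to $\overline B$. If $U>T$ on $\iota(\overline B)$, the local inverses of $\Phi$ would extend $\iota$ to a larger ball. Hence there is $q\in\iota(\partial B)$ with $U(q)=T$.

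\emph{Step 2: a uniform bound.} The point $q$ lies in the compact set
\[
K'=\{U=T\}\cap\{\operatorname{dist}(\Phi(\cdot),K)\le R_1\},
\]
which does not depend on $p$. Choose $s_0>0$ such that $U\le T+1$ within distance $s_0$ of $K'$. Let $\gamma(s)$, $0\le s\le R(p)$, be the lifted radius from $q$ to $p$. The ball of radius $s$ about $\Phi(\gamma(s))$ is contained in $B$, so it has a lift through $\gamma(s)$. By Lemma~\ref{lem:grad}(ii), $|\nabla U|\le1+2/\log\cosh s_0$ at $\gamma(s)$ for $s\ge s_0$. Therefore
\[
U(p)\le T+1+R_1\Big(1+\frac2{\log\cosh s_0}\Big).
\]
This contradicts the unboundedness of $U$ on $\Phi^{-1}(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose that $F$ is a proper soliton. Choose $o$ with $|X(o)|<1$. Then choose $R$ so large that $\tanh R>|X(o)|$ and that $\overline B_R(o)$ meets $F(\Sigma)$. Let $Z=\Phi^{-1}(\overline B_R(o))$ in case (A), and let $Z$ be a lift of $\overline B_R(o)$ in case (B). In either case \eqref{eq:obstr} gives a contradiction.
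\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The function $b=\theta+\log\cosh r$ is a Busemann function centred at $p_-$. It satisfies $Xb=1$ and $\Q[b]=1$, so its level sets are solitons.

A properly embedded soliton separates $\Hy^n$, and $X$ crosses it always in the same direction. So it meets the axis at most once, and it is enough to prove the last assertion of (ii). Let $o$ be the point $r=\theta=0$. In case (B) of Lemma~\ref{lem:dich}, $\phi_{-t}(o)\in F(\Sigma)$ for arbitrarily large $t$, which is excluded by hypothesis. Hence (A) holds. We show that the $X$-invariant function $E=U-b$ is constant.

\emph{Step 1: $E$ is bounded above.} Apply \eqref{eq:growth} with $R_0=1$, $Z=\{\varrho\le R\}$ and $R$ arbitrary. Since $\cosh\varrho=\cosh r\cosh\theta$, we get
\[
U\le C+\log\cosh r+\log\cosh\theta\qquad\text{on }\{\varrho\ge1\}.
\]
Along an orbit, $r$ is constant, while $U$ and $\theta$ grow with unit speed. Letting $t\to+\infty$ gives $E\le C$.

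\emph{Step 2: the supremum is attained.} For $a>1$, let $V=\theta+a\log\cosh r$. Its level sets have $\tan\sigma=a\sinh r$. With $T=\tanh^2r$ and $y=1+(a^2-1)T\ge1$, formula \eqref{eq:rot} gives
\[
\Q[V]=\frac am\Big(\frac{1-T}{y^2}+\frac{T+m-1}y\Big)\le\frac ay .
\]
If $\sinh r\ge1$, then $T\ge\frac12$ and $y>a$, so $\Q[V]<1$.

The function $U-V=E-(a-1)\log\cosh r$ is invariant, and every orbit meets $\{\theta=0\}$. By Step~1 and (A), its superlevel sets in $\{\theta=0\}$ are compact, so it attains its maximum on $\Omega$. At a maximum point, $\nabla U=\nabla V$ and $\nabla^2U\le\nabla^2V$. Thus $\Q[V]\ge1$ there, and so $\sinh r<1$. It follows that
\[
E-(a-1)\log\cosh r\le\sup_{\{\sinh r\le1,\ \theta=0\}}E\qquad\text{on }\Omega .
\]
The supremum on the right is attained, by (A). Letting $a\downarrow1$ shows that it is the maximum of $E$ on $\Omega$.

\emph{Step 3: conclusion.} Since $\Q[U]=\Q[b]$, the comparison principle shows that $E$ is constant. So $F$ is a proper local diffeomorphism into a horosphere $\{b=\mathrm{const}\}$. The horosphere is simply connected, so $F$ is a diffeomorphism onto it.
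\end{proof}

\section{The asymptotic Plateau problem}\label{sec:plateau}

We now prove Theorem~\ref{thm:main}(iii). Let $\lambda>1$. We view $\Hy^n$ as $N\times\R$ with $N=\{\theta=0\}$, and the function $G$ of \eqref{eq:G} as a function on $\{r>0\}$. We shall find a time function $U$ on $\Hy^n$ with
\begin{equation}\label{eq:asym}
\Q[U]=1,\qquad U-G\to0\ \text{ uniformly as }r\to\infty .
\end{equation}
Its zero set is then an entire soliton. The coordinate $\theta$ is bounded on it, and its ideal boundary is $\{G=0\}=\Gamma$. Theorem~\ref{thm:entire} gives $H<1$.

\subsection{Uniqueness}
Let $F$ be a properly immersed soliton with ideal boundary $\Gamma$. Since $p_\pm\notin\Gamma$, the coordinate $\theta$ is bounded on $\Sigma$. Hence the invariant function $U-\theta/\lambda$ is bounded on the space-time. As $\Phi$ is proper on slabs, it is proper. So $\Phi$ is a covering map, and therefore a diffeomorphism.

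The function $U-G$ is invariant and equals $-G$ on $\Sigma$. Since $\Sigma$ accumulates only on $\Gamma$, \eqref{eq:asym} holds. By the comparison principle, \eqref{eq:asym} has at most one solution.

\subsection{Existence}
Assume first that $\varphi$ is smooth. Let $G_\tau=(1-\tau)\theta/\lambda+\tau G$ for $\tau\in[0,1]$. The derivatives of $G_\tau$ of first and second order are bounded in the product metric of $\mathcal C$, and $G_\tau$ does not depend on $r$. Hence
\begin{equation}\label{eq:decay}
|\nabla G_\tau|+|\nabla^2G_\tau|\le Ce^{-r}\qquad\text{for }r\ge1 .
\end{equation}
Let $U_0=(\theta-\theta_0(r))/\lambda$ be the time function of the bowl, and fix $C_0\ge1$ with $|G_\tau-U_0|\le C_0/2$ for all $\tau$. Consider the problem
\begin{equation}\label{eq:DR}
\Q[U]=1\ \text{ on }\{r\le R\},\qquad U=G_\tau\ \text{ on }\{r=R\}.
\end{equation}
For $\tau=0$ it is solved by $U_0+\theta_0(R)/\lambda$. By comparison with $U_0\pm C_0/2$, every solution satisfies $|U-U_0|\le C_0/2$, and so $|U-G_\tau|\le C_0$.

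\emph{Barriers.} Let $\gamma=1/(4C_0)$, let $r_1\ge1$, and put
\[
\psi(r)=2C_0e^{-\gamma(r-r_1)},\qquad V^\pm=G_\tau\pm\big(\psi(r)-\psi(R)\big).
\]
For $r\ge r_1$ we have $\frac12e^{-(r-r_1)}\le|\psi'|\le\frac12$. By \eqref{eq:decay},
\[
\frac{\nabla V^\pm}{|\psi'|}=\mp\nabla r+O(e^{-r_1}),\qquad
\frac{\nabla^2V^\pm}{|\psi'|}=\mp\big(\nabla^2r-\gamma\,dr^2\big)+O(e^{-r_1}),
\]
with constants independent of $r_1$, $R$ and $\tau$. On $(\nabla r)^\perp$ the eigenvalues of $\nabla^2r$ are $\tanh r$ and $\coth r$. So the level sets of $V^\pm$ have mean curvature $\mp1+O(e^{-r_1})$, while $|\nabla V^\pm|\le\frac12+O(e^{-r_1})$. We fix $r_1$ so large that
\[
\Q[V^+]<0\quad\text{and}\quad\Q[V^-]>1\qquad\text{on }\{r\ge r_1\}.
\]

Let $R$ be so large that $\psi(R)\le C_0$. Every solution of \eqref{eq:DR} satisfies $V^-\le U\le V^+$ on $\{r=r_1\}$ and on $\{r=R\}$, and hence in between. The three functions agree on $\{r=R\}$, so $|\nabla U|$ is bounded there. By Lemma~\ref{lem:dir}, \eqref{eq:DR} has a solution $U_R$ for $\tau=1$, and $|U_R-G|\le\psi(r)$ for $r_1\le r\le R$.

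\emph{Passage to the limit.} By Lemma~\ref{lem:grad}(ii), $|\nabla U_R|$ is locally bounded, uniformly in $R$. A subsequence converges as $R\to\infty$, and the limit solves \eqref{eq:asym}.

\emph{Continuous data.} Let $\varphi_j\to\varphi$ uniformly, with $\varphi_j$ smooth, and let $U_j$ be the corresponding solutions. Comparison gives $\sup|U_j-U_k|\le\sup|\varphi_j-\varphi_k|$, and $|\nabla U_j|\le1$ by Theorem~\ref{thm:entire}. So $U_j$ converges uniformly, and smoothly on compact sets, to a solution of \eqref{eq:asym}.
\qed

\section{Thin ends}\label{sec:thin}

By \eqref{eq:rot}, a rotational graph satisfies $H\la\lambda\partial_\theta,\nu\ra=f(r)$ if and only if
\begin{equation}\label{eq:ode}
v'=-\big(\log(\cc\,\s^{n-2})\big)'v+\frac{m\,f}{\lambda\,\cc\sqrt{1-v^2}} .
\end{equation}
For $f>0$, the right-hand side tends to $+\infty$ as $v\to1$, locally uniformly in $r>0$. So a solution continued towards the axis never reaches $v=1$ at a positive radius.

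\begin{lemma}\label{lem:thin}
Let $\varepsilon=\pm1$ and $f=1$. There is $K_0=K_0(n,\lambda)$ such that every solution of \eqref{eq:ode} with $0<K_0r_1\le v(r_1)<1$ is defined on $(0,r_1]$ and satisfies
\[
\theta(r)=-\frac{(n-2)\lambda}{n-1}\log r+O(1)\qquad(r\to0).
\]
\end{lemma}

\begin{proof}
Let $v_0=\min\{v(r_1),\frac12\}\ge K_0r_1/2$. If $K_0$ is large, then $r_1<1/K_0$ is small. For $r\le r_1$ and $v=v_0$, the right-hand side of \eqref{eq:ode} is then at most $-v_0/(2r)+C\le-K_0/4+C<0$. So the solution stays in $[v_0,1)$ as $r$ decreases, and it is defined on $(0,r_1]$. From \eqref{eq:ode} and $\theta'=-v/(\cc\sqrt{1-v^2})$ we get
\[
\Big(\log(\cc\,\s^{n-2}v)+\frac m\lambda\,\theta\Big)'=\frac{m\sqrt{1-v^2}}{\lambda\,\cc\,v}.
\]
The right-hand side is bounded, and the lemma follows by integration.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Let $\varepsilon=-1$ and $f=1$. The function $\tanh r$ solves \eqref{eq:ode} for speed $1$. As $\lambda>1$, a solution $v$ for speed $\lambda$ has $v'<(\tanh r)'$ wherever $v=\tanh r$. Also $v'>0$ wherever $v=0$. So the solution with $v(1)=\tanh1$ is defined on $(0,\infty)$, with $\tanh r<v<1$ for $r<1$ and $0<v<\tanh r$ for $r>1$.

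If $v=O(r)$ at the axis, integrating $(\cc\,\s^{n-2}v)'=m\s^{n-2}/(\lambda\sqrt{1-v^2})$ would give $v=r/\lambda+o(r)$, contrary to $v>\tanh r$. Hence Lemma~\ref{lem:thin} applies at some $r_1$, and $\theta\to+\infty$ as $r\to0$. The graph is a properly embedded soliton for $\lambda\partial_\theta+J$. It misses the axis, so it is not entire, and $H$ is unbounded by Theorem~\ref{thm:entire}.
\end{proof}

\begin{remark}
The last sentence of \cite[Lemma~5.1]{RAF} asserts that every solution other than the regular one reaches $|v|=1$ before the axis. The solutions of Lemma~\ref{lem:thin} are exceptions to it. The two facts quoted in Section~\ref{sec:prelim} do not depend on that sentence.
\end{remark}

\section{The three-dimensional sphere}\label{sec:three}

We fix $\lambda>0$ and $X=\lambda\xi$, and prove Theorem~\ref{thm:hopf}. The soliton cannot be a graph over the whole orbit space, because it would be closed. We replace the orbit space by a branched covering of it, which carries a strictly superharmonic function with small gradient.

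\subsection{Graphs over a branched covering}
Let $\Pi:\Sp^3\to S=\Sp^2(\frac12)$ be the Hopf fibration, so that $d\xi^\flat=2\,\Pi^*dA$. For small $\eta>0$, let $P\subset S$ be a maximal set of points at mutual distances at least $4\eta$. Every point of $S$ is within $4\eta$ of $P$, and $P$ has at least five points.

Let $D=\{x+iy:y>0\}$, with its Poincar\'e metric $k$. By the uniformisation theorem with prescribed ramification \cite[Section~IV.9]{FK}, there is a holomorphic map $\pi:D\to S$, the quotient map of a cocompact Fuchsian group, with local degree $2$ on $\mathcal B=\pi^{-1}(P)$ and local degree $1$ on $D^*=D\setminus\mathcal B$. We write
\[
g=\pi^*g_S,\qquad h=\eta^{-2}g .
\]
By cocompactness, $D$ is complete for the length metric of $g$.

Let $\beta$ be a smooth $1$-form on $D$ with $d\beta=2\,\pi^*dA$. Since $D$ is contractible, $\pi$ has a lift $\mathsf s:D\to\Sp^3$. Multiplying it by $e^{i\gamma}$ for a suitable function $\gamma$, we may assume that $\mathsf s^*\xi^\flat=\beta$. The map $\Phi(z,t)=e^{i\lambda t}\mathsf s(z)$ on $D^*\times\R$ is as in Section~\ref{sec:prelim}, with metric $g+(\lambda\,dt+\beta)^2$.

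For a function $w$ on $D^*$, put $U=t-w/\lambda$, $\alpha=dw+\beta$ and $W=(1+|\alpha|_g^2)^{1/2}$. The surface $\{U=0\}$ is $z\mapsto e^{iw(z)}\mathsf s(z)$. Its induced metric is $g+\alpha^2$, and its normal is $(\xi-\alpha^\sharp)/W$, where $\alpha^\sharp$ is the horizontal vector dual to $\alpha$. Therefore
\begin{equation}\label{eq:Qw}
\Q(w):=\Q[U]=-\frac\lambda{2W}\dv_g\frac\alpha W=\frac\lambda2\Big(-\frac{\dv_g\alpha}{W^2}+\frac{\nabla\alpha(\alpha,\alpha)}{W^4}\Big).
\end{equation}
Comparison now reads: if $\Q(w_1)\ge\Q(w_2)$ on a compact domain and $w_1\ge w_2$ on its boundary, then $w_1\ge w_2$.

Near $p\in\mathcal B$ we use polar coordinates $(r,\psi)$ of $S$ centred at $\pi(p)$. After a unitary transformation, the points of $\Sp^3$ are $(e^{i\theta}\cos r,\,e^{i(\theta+\psi)}\sin r)$, and $\xi^\flat=d\theta+\sin^2r\,d\psi$. If $\beta=\sin^2r\,d\psi$ near $p$, then $\theta\circ\mathsf s$ is constant there. The graph of a radial function $w$ is then a double cover of the rotation surface $\theta=w(r)+\mathrm{const}$. Rotations about the axis are tangent to it, so \eqref{eq:rot} and \eqref{eq:ode} apply, with $f=\Q(w)$.

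\subsection{Uniform estimates}
From now on, $c$ and $C$ are positive constants independent of $\eta$. We cover $D$ by holomorphic charts $\{|\zeta|<2\}$ of two kinds.

At $p\in\mathcal B$ we define $\zeta$ by $\zeta^2=4e^{i\psi}\tan r/\tan2\eta$. These charts are disjoint. In them $h=\mu(|\zeta|)\,|\zeta|^2|d\zeta|^2$, where $\mu\to1$ and $r/\eta\to|\zeta|^2/2$ smoothly as $\eta\to0$.

A point outside all the discs $\{|\zeta|<1\}$ of these charts projects to a point at distance at least $\eta/3$ from $P$. Using polar coordinates centred at its projection, we take $\zeta=2e^{i\psi}\tan r/\tan(\eta/3)$. In this chart $h$ is uniformly equivalent to $|d\zeta|^2$, with bounded derivatives.

\begin{lemma}\label{lem:unif}
For $\eta$ small, $h\le Ck$. In each of these charts $k=e^{2\kappa}|d\zeta|^2$, where $\kappa$ and each of its derivatives are bounded on $\{|\zeta|\le\frac32\}$, independently of the chart and of $\eta$.
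\end{lemma}

\begin{proof}
Let $\Lambda$ be the maximum of $|d\pi|$ with respect to $k$ and $g_S$; it exists by cocompactness. Use the unit disc model of $D$ centred at a maximum point. The disc of radius $r_0=c\min\{1,1/\Lambda\}$ is mapped into the hemisphere centred at $\pi(0)$, where we use the stereographic coordinate.

Bloch's theorem \cite{Ah} states that a holomorphic function $f$ on the disc of radius $r_0$ maps some subdomain biholomorphically onto a disc of radius $c\,r_0|f'(0)|$. So $\pi$ has a holomorphic inverse on a disc of $S$ of radius $c\min\{\Lambda,1\}$. This disc contains no point of $P$, because all points of $\mathcal B$ are critical. Hence $c\min\{\Lambda,1\}\le4\eta$. For small $\eta$ this gives $\Lambda\le C\eta$, that is, $h\le Ck$.

The Schwarz lemma gives $e^\kappa\le4/(4-|\zeta|^2)$, and $h\le Ck$ gives $\kappa\ge-C$ for $|\zeta|\ge\frac12$. Since $\Delta\kappa=e^{2\kappa}$ is bounded on $\{|\zeta|\le\frac74\}$, the maximum principle extends the lower bound to $|\zeta|\le\frac12$. Interior elliptic estimates bound the derivatives.
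\end{proof}

\subsection{A supersolution}
\begin{lemma}\label{lem:super}
For $\eta$ small there are a form $\beta$ as above and a smooth function $\overline w$ on $D^*$ with $\Q(\overline w)\ge1$, such that near each $p\in\mathcal B$
\[
\beta=\sin^2r\,d\psi,\qquad\overline w=\overline w(r)=-\tfrac\lambda2\log r+O(1).
\]
\end{lemma}

\begin{proof}
Fix a smooth cut-off function $\chi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

\emph{Step 1: the form $\beta$.} We use the fact that bounded $2$-forms on the hyperbolic plane have bounded primitives (compare \cite{Gr}). Write $2\,dA_h=a\,y^{-2}dx\wedge dy$. By Lemma~\ref{lem:unif}, $a$ and its $k$-derivatives are bounded, so its Euclidean derivatives of order $j$ are $O(y^{-j})$. The form
\[
\beta_0=\Big(\int_y^\infty\frac{a(x,y')}{y'^2}\,dy'\Big)dx
\]
therefore satisfies $d\beta_0=2\,dA_h$, and it is bounded together with its $k$-derivatives.

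In the chart at $p\in\mathcal B$, the form $\beta_0-\eta^{-2}\sin^2r\,d\psi$ is smooth and closed, and it is bounded together with its derivatives on $\{|\zeta|\le\frac32\}$. Write it as $d\gamma_p$ with $\gamma_p(p)=0$, and set
\[
\beta_1=\beta_0-\sum_{p\in\mathcal B}d\big(\chi(|\zeta|)\gamma_p\big),\qquad\beta=\eta^2\beta_1 .
\]
Then $d\beta=2\,\pi^*dA$, and $\beta=\sin^2r\,d\psi$ on each disc $\{|\zeta|\le\frac12\}$ centred at a branch point.

\emph{Step 2: a superharmonic function.} The function $\ell=\log y$ has bounded $k$-derivatives of every positive order, and $\Delta_k\ell=-1$. For $0<\delta<\frac12$, we modify it in the chart at each $p\in\mathcal B$ by setting
\[
\ell_1=\ell-\chi(|\zeta|/\delta)\big(\ell-\ell(p)\big)-\sqrt\delta\,\chi(|\zeta|)\log(|\zeta|^2+\delta^2).
\]
For the flat Laplacian of the chart, $\Delta\ell\le-c$ and $\Delta\log(|\zeta|^2+\delta^2)=4\delta^2/(|\zeta|^2+\delta^2)^2$. Hence
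\[
\Delta\ell_1\le C\delta^{-1}-\delta^{-3/2}\quad\text{for }|\zeta|\le\delta,\qquad
\Delta\ell_1\le-c+C\sqrt\delta\quad\text{for }\delta\le|\zeta|\le1 .
\]
We fix $\delta$ small, independently of $\eta$, so that both bounds are negative; the constants may now depend on $\delta$. Then $\Delta_k\ell_1\le-c$ on $D$. As $h$ is conformal to $k$ and $h\le Ck$, we also have $\Delta_h\ell_1\le-c$ on $D^*$. On $\{|\zeta|\le\delta/2\}$, the function $\ell_1=\ell(p)-\sqrt\delta\log(|\zeta|^2+\delta^2)$ is radial.

\emph{Step 3: away from the branch points.} Let $D'$ be the complement of the discs $\{|\zeta|<\delta/4\}$ centred at the branch points. On $D'$, the forms $d\ell_1$ and $\beta_1$ are bounded in $C^1$ with respect to $h$. For $K\ge1$, let $w_0=K\eta^2\ell_1$, so that $\alpha=\eta^2(K\,d\ell_1+\beta_1)$. Since $g=\eta^2h$, on $D'$ we have
\[
|\alpha|_g\le CK\eta,\qquad|\nabla\alpha|_g\le CK,\qquad\dv_g\alpha\le C-cK .
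\]
By \eqref{eq:Qw}, $\Q(w_0)\ge1$ on $D'$ if we first take $K$ large and then $\eta$ small.

Let $r_2<r_1\le\eta$ be the radii that correspond to $|\zeta|=\delta/4$ and $|\zeta|=\delta/2$. On $[r_2,r_1]$ the function $w_0$ is radial, with $cK\eta\le-w_0'\le CK\eta$. For $\eta$ small, its function $v_0=\sin\sigma$ thus satisfies $v_0\ge cKr$. We take $K$ so large that also $cK\ge K_0$, the constant of Lemma~\ref{lem:thin}.

\emph{Step 4: the thin ends.} At each $p\in\mathcal B$, choose a smooth function $f$ on $(0,r_1]$ with $f=\Q(w_0)$ near $r_1$, with $1\le f\le\Q(w_0)$ on $[r_2,r_1]$, and with $f=1$ on $(0,r_2]$. Solve \eqref{eq:ode} towards the axis, starting from $v(r_1)=v_0(r_1)$. Then $v=v_0$ near $r_1$. Since $f\le\Q(w_0)$, we have $v_0\le v<1$ on $[r_2,r_1]$. In particular $v(r_2)\ge K_0r_2$, and Lemma~\ref{lem:thin} applies. Replacing $w_0$ on each punctured disc $\{0<r\le r_1\}$ by the corresponding radial function, with the same value at $r_1$, gives $\overline w$.
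\end{proof}

\subsection{Proof of Theorem~\ref{thm:hopf}}
Take concentric closed $k$-discs with radii tending to $\infty$ and with boundaries disjoint from $\mathcal B$. From the $j$-th disc remove the discs $\{r<\rho_j\}$ about the branch points that it contains. For sufficiently small $\rho_j\to0$, this gives compact connected smooth domains $N_j\subset D^*$, and every compact subset of $D^*$ lies in $N_j$ for large $j$.

\emph{Step 1: the Dirichlet problem.} Fix $j$, and consider
\[
\Q(w)=\tau+(1-\tau)\Q(\overline w)\ \text{ on }N_j,\qquad w=\overline w\ \text{ on }\partial N_j .
\]
For $\tau=0$, $\overline w$ is a solution. The right-hand side lies between $1$ and $\Q(\overline w)$, so every solution satisfies $w\le\overline w$.

For a lower barrier, let $\varrho$ be the $g$-distance to $\partial N_j$, and choose $\varrho_0>0$ such that $\varrho$ is smooth on $\{\varrho\le\varrho_0\}$. For $M\ge1$, set
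\[
w^-=\overline w+M\log(1-\varrho/\varrho_0),\qquad q=\frac M{\varrho_0-\varrho}\ge\frac M{\varrho_0}.
\]
With constants that depend on $j$ but not on $M$, the form $\alpha$ of $w^-$ satisfies
\[
\alpha=-q\,d\varrho+O(1),\qquad\nabla\alpha=-\frac{q^2}M\,d\varrho^2+O(q).
\]
For $M$ large, $W\ge q/2$ and $1-\alpha(\nabla\varrho)^2/W^2=O(q^{-2})$. By \eqref{eq:Qw}, $\Q(w^-)=O(1/q)$, so $\Q(w^-)<1$ when $M$ is large enough. Since $w^-\to-\infty$ as $\varrho\to\varrho_0$, comparison gives $w^-\le w\le\overline w$ on $\{\varrho<\varrho_0\}$. This bounds the gradient on $\partial N_j$. By Lemma~\ref{lem:dir}, there is $w_j\le\overline w$ with $\Q(w_j)=1$ on $N_j$ and $w_j=\overline w$ on $\partial N_j$.

\emph{Step 2: the thin ends persist.} Let $r_*=\min\{r_2,1/\lambda,\frac12\}$. Near $p\in\mathcal B$, consider
\[
\underline w=-\tfrac\lambda2\log r+\log(r_*-r),\qquad0<r<r_* .
\]
Here $q=\tan\sigma=\cos r\,\big(\frac\lambda{2r}+\frac1{r_*-r}\big)$ satisfies $q\ge\cos r/(r_*-r)$ and $q'\le\cos r/(r_*-r)^2$. Hence
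\[
v'=\frac{q'}{(1+q^2)^{3/2}}\le\frac{r_*-r}{\cos^2r}\le1 .
\]
By \eqref{eq:rot}, $2H\le1+1/r$ and $\la X,\nu\ra\le\lambda\cos r/q$. So
\[
\Q(\underline w)\le\frac{\lambda/r+\lambda}{\lambda/r+2/(r_*-r)}<1 .
\]
By Lemma~\ref{lem:super}, there is a constant $C_p$ with $\underline w-C_p\le\overline w$ on $\{0<r<r_*\}$. For large $j$ we have $w_j=\overline w$ on $\{r=\rho_j\}$, and $\underline w\to-\infty$ as $r\to r_*$. Comparison gives
\begin{equation}\label{eq:trap}
\underline w-C_p\le w_j\le\overline w\qquad\text{on }\{\rho_j\le r<r_*\}.
\end{equation}

\emph{Step 3: the limit.} By Lemma~\ref{lem:grad}(ii), the gradients of the $w_j$ are uniformly bounded on compact subsets of $D^*$. By \eqref{eq:trap} and the connectedness of $D^*$, so are the $w_j$. A subsequence converges smoothly to a solution $w$ of $\Q(w)=1$ on $D^*$. By \eqref{eq:trap}, $w\to+\infty$ at every point of $\mathcal B$. The immersion $z\mapsto e^{iw(z)}\mathsf s(z)$ of $D^*$ is a soliton with respect to $\lambda\xi$.

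\emph{Step 4: completeness.} Suppose that a divergent curve in $D^*$ has finite length for the induced metric $g+(dw+\beta)^2$. Its $g$-length is finite, so it converges in $D$, necessarily to a point $p\in\mathcal B$. Near $p$, $|\beta|_g=\tan r$ is bounded. Hence $w$ has finite variation along the curve, contrary to $w\to+\infty$. So the soliton is complete.
\qed

\begin{remark}
According to \cite{KP2}, Euclidean space contains no complete translator. The sign of the ambient curvature plays no essential role in this section. We therefore expect non-proper examples in $\R^3$ as well, in which case that statement requires a hypothesis such as properness. We do not pursue this here, and none of our proofs relies on \cite{KP2}.
\end{remark}

\end{document}
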